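# A short proof that the completed space of Riemannian metrics is CAT(0)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke proved that the metric completion of the space of Riemannian metrics on a closed manifold, with its $L^2$ metric, is CAT(0). We give a short proof that uses only textbook results. In the definition of the $L^2$ metric, replace the volume measure $\mu_g$ by $\mu_g+\varepsilon\mu$, where $\mu$ is fixed. The fibres then become Hadamard manifolds, so the smooth metrics themselves satisfy the CAT(0) midpoint inequality. The theorem follows by letting $\varepsilon\to0$. Clarke's distance formula, on which the earlier proofs rest, becomes a corollary.

## 1. Introduction

Let $M$ be a closed smooth $n$-manifold, not necessarily orientable, and let $\mathcal M$ be the space of smooth Riemannian metrics on $M$. Write $\mu_g$ for the volume measure of $g\in\mathcal M$. The $L^2$ metric of Ebin [E] is

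$$
\|h\|_g^2=\int_M \operatorname{tr}\big((g^{-1}h)^2\big)\,d\mu_g .
$$

Let $d(g_0,g_1)$ be the infimum of the lengths $\int_0^1\|\dot g_t\|_{g_t}\,dt$ of piecewise smooth paths in $\mathcal M$ from $g_0$ to $g_1$. It is finite because $\mathcal M$ is convex. Nothing below changes if piecewise $C^1$ paths are allowed.

**Theorem** (Clarke [Cl1]). *The function $d$ is a metric, and the metric completion $\overline{\mathcal M}$ of $(\mathcal M,d)$ is a CAT(0) space. In particular, every geodesic triangle in $\mathcal M$ satisfies the CAT(0) inequality.*

### Previous proofs

The $L^2$ metric is the integral over $x\in M$ of a Riemannian metric on the *fibre* of inner products on $T_xM$. The difficulty is that this fibre is incomplete, and shortest paths may run through the singular point of its completion. Joining two metrics by fibrewise shortest paths therefore need not give a path in $\mathcal M$. The known proofs deal with this in three steps.

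**(A) The distance formula:** $d^2$ is the integral of the squared fibre distance. This is [Cl1, Theorem 3.8]. Cavallucci and Su [CS, Theorem B.1] gave a shorter argument, which patches almost minimizing paths by a partition of unity.

**(B) The description of $\overline{\mathcal M}$ by measurable sections.** This is due to Clarke [Cl2]. Cavallucci [Ca] derived such a description from (A) by approximating $L^2$ sections with smooth ones.

**(C) The CAT(0) property of the singular completed fibre.** Clarke proved this by finding all its geodesics and analysing triangles case by case. Cavallucci deduced it from the Alexander–Bishop theorem on warped products of metric spaces [AB]. Lenze [Le, §2.2] observed that the completed fibre is a Euclidean cone, so that Berestovskii's cone theorem applies.

The simplest previous proof that I know is Cavallucci's, with the improvements of [CS] and [Le]. It uses all three steps.

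### What is new

The proof below uses none of (A), (B) and (C). It involves no singular fibre, no nonsmooth section and no patching of paths. The new idea is to approximate the $L^2$ metric by the metrics

$$
\|h\|_{g,\varepsilon}^2=\int_M \operatorname{tr}\big((g^{-1}h)^2\big)\,(d\mu_g+\varepsilon\,d\mu),\tag{1}
$$

where $\mu$ is the volume measure of a fixed $g_*\in\mathcal M$. For $\varepsilon>0$ the fibres are complete and still nonpositively curved, so the difficulty disappears. The only curvature calculation needed is that $t\mapsto\log(Ae^{Bt}+\varepsilon)$ is convex for $A>0$.

The other ideas are known. Conformal change by a convex function classically preserves nonpositive curvature; see [LS] for this and its metric version. Integrating the CAT(0) inequality over a base is standard [KS], and Gao [G] does this for Hermitian metrics, whose fibres are complete from the start. Passing the CAT(0) inequality to a limit of regularized distances has a precedent in Kähler geometry [DG].

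## 2. Textbook facts

For points $p,q,z$ of a metric space $(X,\delta)$, put

$$
\operatorname{med}_\delta(z;p,q)=\Big(\tfrac12\delta(z,p)^2+\tfrac12\delta(z,q)^2-\tfrac14\delta(p,q)^2\Big)^{1/2}.
$$

This is the length of the median from $z$ in a Euclidean triangle with the same side lengths. The radicand is nonnegative by the triangle inequality. Call $m\in X$ a *CN-midpoint* of $p,q$ if

$$
\delta(z,m)\le \operatorname{med}_\delta(z;p,q)\qquad\text{for all }z\in X .
$$

A *Hadamard manifold* is a finite-dimensional, complete, simply connected Riemannian manifold of nonpositive sectional curvature. We use four facts.

**(F1) The Bruhat–Tits criterion** ([Ba, Proposition I.5.1]; see also [BH, p. 163]). A complete metric space is CAT(0) if and only if every pair of points has a CN-midpoint. The existence of geodesics is part of the conclusion.

**(F2) The Cartan–Hadamard theorem** ([La, Chapter IX]; [BH, II.1A.6 and II.4.1]). In a Hadamard manifold $N$, the map $(a,v)\mapsto(a,\exp_a v)$ is a diffeomorphism $TN\to N\times N$. Thus any $a,b\in N$ are joined by a unique geodesic $c_{a,b}\colon[0,1]\to N$, which is minimizing, and $c_{a,b}(t)$ is smooth in $(a,b,t)$. The point $c_{a,b}(\frac12)$ is a CN-midpoint of $a,b$.

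**(F3) Positive matrices** ([La, Chapter XII]; [BH, Chapter II.10]). The set $P$ of positive definite symmetric $n\times n$ matrices, with the metric $\gamma_a(h,h)=\operatorname{tr}((a^{-1}h)^2)$, is a Hadamard manifold. Its geodesics are the curves $t\mapsto a\exp(ta^{-1}h)$.

**(F4) Conformal change** ([Be, Theorem 1.159]). Let $K$ and $\widetilde K$ be the sectional curvatures of Riemannian metrics $\gamma$ and $e^{2u}\gamma$. For $\gamma$-orthonormal vectors $X,Y$,

$$
e^{2u}\widetilde K(X,Y)=K(X,Y)-\nabla^2u(X,X)-\nabla^2u(Y,Y)-\big(|\nabla u|^2-(Xu)^2-(Yu)^2\big),
$$

where the right side is computed with $\gamma$. The last bracket is nonnegative by Bessel's inequality. Hence $\widetilde K\le0$ whenever $K\le0$ and $u$ is convex along $\gamma$-geodesics.

## 3. Proof of the theorem

### Step 1. The regularized fibre

For $\varepsilon\ge0$, define a Riemannian metric on $P$ by

$$
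\gamma^\varepsilon_a=\big(\sqrt{\det a}+\varepsilon\big)\,\gamma_a .
$$

Denote its norm by $|\cdot|_\varepsilon$ and its distance function by $\rho_\varepsilon$.

**Lemma 1.** *For $\varepsilon>0$, $(P,\gamma^\varepsilon)$ is a Hadamard manifold.*

*Proof.* By (F3), $P$ is simply connected and $\gamma$ is complete. Since $\gamma^\varepsilon\ge\varepsilon\gamma$, the metric $\gamma^\varepsilon$ is complete too.

Write $\gamma^\varepsilon=e^{2u}\gamma$ with $u(a)=\frac12\log(\sqrt{\det a}+\varepsilon)$. Along the $\gamma$-geodesic $a\exp(ta^{-1}h)$, the square root of the determinant is $Ae^{Bt}$, where $A=\sqrt{\det a}$ and $B=\frac12\operatorname{tr}(a^{-1}h)$. Since

$$
\frac{d^2}{dt^2}\log(Ae^{Bt}+\varepsilon)=\frac{\varepsilon AB^2e^{Bt}}{(Ae^{Bt}+\varepsilon)^2}\ge0,
$$

the function $u$ is convex. By (F3) and (F4), $\gamma^\varepsilon$ has nonpositive curvature. ∎

### Step 2. The regularized space of metrics

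A $g_*$-orthonormal basis of $T_xM$ identifies the fibre of inner products on $T_xM$ with $P$. A change of such a basis acts by $a\mapsto O^{T}aO$ with $O$ orthogonal, and this preserves $\gamma^\varepsilon$. So $\gamma^\varepsilon$ and $\rho_\varepsilon$ are well defined on every fibre.

In a smooth local $g_*$-orthonormal frame, each $g\in\mathcal M$ is a smooth map into $P$, and $d\mu_g=\sqrt{\det g}\,d\mu$. The length of a path with respect to (1) is therefore

$$
L_\varepsilon(g_t)=\int_0^1\|\dot g_t\|_{g_t,\varepsilon}\,dt=\int_0^1\Big(\int_M|\dot g_t(x)|_\varepsilon^2\,d\mu\Big)^{1/2}dt .
$$

Let $d_\varepsilon(g_0,g_1)$ be the infimum of $L_\varepsilon$ over paths from $g_0$ to $g_1$. Thus $d_0=d$.

**Lemma 2.** *For every $\varepsilon\ge0$, the function $d_\varepsilon$ is a metric on $\mathcal M$. For $\varepsilon>0$ we have*

$$
d_\varepsilon(g_0,g_1)^2=\int_M\rho_\varepsilon\big(g_0(x),g_1(x)\big)^2\,d\mu,\tag{2}
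$$

*and every pair of points of $(\mathcal M,d_\varepsilon)$ has a CN-midpoint.*

*Proof.* Let $\varepsilon\ge0$. The easy inequality in (2) is as in [Cl1, §2.1]. Any path from $g_0$ to $g_1$ satisfies $\rho_\varepsilon(g_0(x),g_1(x))\le\int_0^1|\dot g_t(x)|_\varepsilon\,dt$ for each $x$. Take $L^2(\mu)$ norms and apply Minkowski's integral inequality to get

$$
\Big(\int_M\rho_\varepsilon\big(g_0(x),g_1(x)\big)^2\,d\mu\Big)^{1/2}\le L_\varepsilon(g_t).
$$

This proves "$\ge$" in (2). The integrand is continuous, and it is positive wherever $g_0(x)\ne g_1(x)$. Hence the pseudometric $d_\varepsilon$ is a metric.

Now let $\varepsilon>0$. By Lemma 1 and (F2), for each $x$ there is a unique $\gamma^\varepsilon$-geodesic $t\mapsto g_t(x)$, $t\in[0,1]$, from $g_0(x)$ to $g_1(x)$. In a local orthonormal frame it is $c_{g_0(x),g_1(x)}(t)$, which is smooth in $(t,x)$. So $g_t$ is a smooth path in $\mathcal M$. Its pointwise speed $|\dot g_t(x)|_\varepsilon=\rho_\varepsilon(g_0(x),g_1(x))$ is independent of $t$. Hence $L_\varepsilon(g_t)^2$ equals the right side of (2), which proves (2).

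Finally, let $z\in\mathcal M$. By (F2), at every point of $M$,

$$
\rho_\varepsilon(z,g_{1/2})^2\le\tfrac12\rho_\varepsilon(z,g_0)^2+\tfrac12\rho_\varepsilon(z,g_1)^2-\tfrac14\rho_\varepsilon(g_0,g_1)^2 .
$$

Integrating and using (2) shows that $g_{1/2}$ is a CN-midpoint of $g_0,g_1$ for $d_\varepsilon$. ∎

### Step 3. The limit

For a fixed path, (1) gives $L_0\le L_\varepsilon\le L_0+C\sqrt\varepsilon$, where $C<\infty$ depends on the path. Also $L_\varepsilon$ is nondecreasing in $\varepsilon$. Exchanging two infima, we obtain for all $g_0,g_1\in\mathcal M$

$$
\lim_{\varepsilon\downarrow0}d_\varepsilon(g_0,g_1)=\inf_{\varepsilon>0}\ \inf_{\text{paths}}L_\varepsilon=\inf_{\text{paths}}\ \inf_{\varepsilon>0}L_\varepsilon=d(g_0,g_1).\tag{3}
$$

Let $p,q,z,w\in\mathcal M$ and $\varepsilon>0$. The triangle inequality through the CN-midpoint of $p,q$ given by Lemma 2 yields

$$
d_\varepsilon(z,w)\le\operatorname{med}_{d_\varepsilon}(z;p,q)+\operatorname{med}_{d_\varepsilon}(w;p,q).
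$$

The midpoint no longer appears, and both sides are continuous functions of the six distances between $p,q,z,w$. By (3),

$$
d(z,w)\le\operatorname{med}_{d}(z;p,q)+\operatorname{med}_{d}(w;p,q).\tag{4}
$$

Since $\mathcal M$ is dense in its completion, (4) holds for all $p,q,z,w\in\overline{\mathcal M}$.

Fix $p,q\in\overline{\mathcal M}$, and abbreviate $f(z)=\operatorname{med}_d(z;p,q)$. Choose $p_k,q_k\in\mathcal M$ converging to $p,q$. Choose paths in $\mathcal M$ from $p_k$ to $q_k$ whose $L_0$-lengths $\ell_k$ tend to $d(p,q)$. Let $w_k$ divide the $k$-th path into two parts of equal length. Then

$$
d(w_k,p)\le\tfrac12\ell_k+d(p_k,p),\qquad d(w_k,q)\le\tfrac12\ell_k+d(q_k,q).
$$

Both right sides tend to $\frac12d(p,q)$, so $f(w_k)\to0$.

By (4), $d(w_j,w_k)\le f(w_j)+f(w_k)$. Hence $(w_k)$ is a Cauchy sequence, and it has a limit $m\in\overline{\mathcal M}$. By (4) again, for every $z\in\overline{\mathcal M}$,

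$$
d(z,m)=\lim_{k\to\infty} d(z,w_k)\le\lim_{k\to\infty}\big(f(z)+f(w_k)\big)=\operatorname{med}_d(z;p,q).
$$

So $m$ is a CN-midpoint of $p,q$, and $\overline{\mathcal M}$ is CAT(0) by (F1). The statement about triangles in $\mathcal M$ follows because $\mathcal M$ embeds isometrically in $\overline{\mathcal M}$. ∎

## 4. By-products

The proof of the theorem is complete. The same regularization gives the distance formula (A), as well as a canonical smooth approximation of geodesics once $\mu$ is fixed.

**Corollary.** *Let $g_0,g_1\in\mathcal M$.*

*(i) (Clarke's distance formula.) We have*

$$
d(g_0,g_1)^2=\int_M\rho_0\big(g_0(x),g_1(x)\big)^2\,d\mu .
$$

*(ii) Let $\sigma\colon[0,1]\to\overline{\mathcal M}$ be the constant speed geodesic from $g_0$ to $g_1$, and let $g^\varepsilon_t$ be the smooth path constructed in Lemma 2. Then*

$$
d\big(g_t^\varepsilon,\sigma(t)\big)^2\le t(1-t)\big(d_\varepsilon(g_0,g_1)^2-d(g_0,g_1)^2\big).
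$$

*In particular, $g^\varepsilon_t\to\sigma(t)$ uniformly in $t$ as $\varepsilon\downarrow0$.*

*Proof.* (i) The exchange of infima in (3), applied to paths in $P$, shows that $\rho_\varepsilon$ decreases to $\rho_0$ pointwise. Let $\varepsilon\downarrow0$ in (2), using (3) on the left and dominated convergence on the right.

(ii) The CAT(0) inequality for a vertex $z$ and the point $\sigma(t)$ on the opposite side reads

$$
d(z,\sigma(t))^2\le(1-t)\,d(z,g_0)^2+t\,d(z,g_1)^2-t(1-t)\,d(g_0,g_1)^2 .
$$

Take $z=g_t^\varepsilon$. Since $d\le d_\varepsilon$, we have $d(z,g_0)\le t\,d_\varepsilon(g_0,g_1)$ and $d(z,g_1)\le(1-t)\,d_\varepsilon(g_0,g_1)$. Substituting gives the estimate, and (3) gives the convergence. ∎

**Remark.** Let $F\colon(0,\infty)\to(0,\infty)$ be smooth, with $\varphi(s)=\log F(e^s)$ convex. The theorem and the corollary also hold for the metric

$$
\int_M\operatorname{tr}\big((g^{-1}h)^2\big)\,F(d\mu_g/d\mu)\,d\mu,
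$$

with $\gamma^\varepsilon_a=(F(\sqrt{\det a})+\varepsilon)\gamma_a$. Indeed, $\log\sqrt{\det a}$ is affine along $\gamma$-geodesics, and

$$
\big(\log(e^\varphi+\varepsilon)\big)''=\frac{e^\varphi\varphi''}{e^\varphi+\varepsilon}+\frac{\varepsilon e^\varphi(\varphi')^2}{(e^\varphi+\varepsilon)^2}\ge0 .
$$

So Lemma 1 holds, and the rest of the proof is unchanged. The $L^2$ metric is the case $F(r)=r$.
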